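\documentclass[aps,a4paper,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Probing axially symmetric violation of Lorentz invariance\\ by bound neutrons in the Standard Model Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the neutron coefficients of the Standard Model Extension (SME) that are symmetric about the Earth's rotation axis and are therefore missed by ordinary sidereal tests. Ivanov, Wellenzohn and Abele (Phys. Lett. B {\bf 797}, 134819 (2019)) estimated bounds of order $10^{-3}$ on them from quantum gravitational states of ultracold neutrons. We calculate their contributions to published comagnetometer measurements, taking into account the Fermi motion of the neutron, the orbital motion of the Earth and the precession of the Earth's axis. For an axially symmetric tensor $c_{\mu\nu}$ we obtain $|c_{TT}|<3.3\times10^{-20}$, $|c_{XX}|,|c_{YY}|,|c_{ZZ}|<1.1\times10^{-20}$ and $|\tilde c_Q|<1.1\times10^{-25}\,{\rm GeV}$. Taking one spin-dependent coefficient at a time, we obtain $|\tilde d_Z|<8.5\times10^{-30}\,{\rm GeV}$ and $|g_{XTY}-g_{YTX}|<4.3\times10^{-29}$ in the Schmidt model. These limits are four to eleven orders of magnitude below the best earlier two-sided limits known to us, including those from recent analyses of higher-order boost effects. For the remaining coefficient we find $|\tilde g_Q|<7.7\times10^{-25}\,{\rm GeV}$, which is of the same order as the existing limit.
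\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Lorentz invariance is built into both general relativity and the Standard Model, but a theory that unifies them at the Planck scale need not preserve it. The possible low-energy traces of its violation are described by the Standard Model Extension (SME) \cite{Colladay}. In flat spacetime the minimal SME has 44 observable coefficients for each Dirac fermion. They are quoted in a canonical Sun-centered frame $(T,X,Y,Z)$, whose $Z$ axis points to the celestial north pole of the year 2000 \cite{Mewes2002,Tables}.

The neutron coefficients have been studied i) with $^3$He--$^{129}$Xe clocks \cite{Bear2000,Allmendinger2014}, ii) with K--$^3$He and $^{21}$Ne--Rb--K comagnetometers \cite{Brown2010,Smiciklas2011}, iii) with Hg and Cs magnetometers \cite{Peck2012}, iv) with quartz oscillators \cite{Lo2016}, and v) through free fall \cite{Tasson2011} and cosmic rays \cite{Altschul2008}. The most precise of these experiments look for a modulation caused by the daily rotation of the Earth. In the leading approximation they are blind to coefficients that are invariant under rotations about the $Z$ axis.

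Ultracold neutrons (UCNs) bouncing above a mirror do not have this blind spot. Their use was proposed by Mart\'in-Ruiz and Escobar \cite{Escobar2018}. Ivanov, Wellenzohn and Abele \cite{Ivanov2019} calculated the shifts of the transition frequencies between the quantum gravitational states. From the sensitivity $2\times10^{-15}\,{\rm eV}$ of the qBounce experiment \cite{Cronenberg2018} they estimated
\begin{eqnarray}\label{eq:1}
&&|c_{XX}|,|c_{YY}|,|c_{ZZ}|<6.8\times10^{-4},\qquad |c_{TT}|<2.0\times10^{-3},\qquad |g_{XTY}-g_{YTX}|<3.1\times10^{-3},\nonumber\\
&&|\tilde d_Z|<3.6\times10^{-4}\,{\rm GeV},\qquad |\tilde g_Q|<4.1\times10^{-3}\,{\rm GeV}.
\end{eqnarray}
Here and below all coefficients refer to the neutron and are vacuum values.

Much stronger limits are now available. Basson {\it et al.} \cite{Basson2025} kept higher orders in the velocity of the laboratory and reinterpreted published sidereal data, with one coefficient nonzero at a time. Lopez {\it et al.} \cite{Lopez2026} give the resulting orders of magnitude in a simplified model of the Earth's motion, and report that the full treatment refines them only slightly:
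\begin{eqnarray}\label{eq:2}
|\tilde d_Z|,\ |\tilde g_{DZ}|,\ |\tilde g_Q|\ \lesssim\ 10^{-24}\,{\rm GeV}.
\end{eqnarray}
The coefficient $\tilde g_{DZ}$ contains $m(g_{XTY}-g_{YTX})$, where $m$ is the neutron mass. For the spin-independent coefficients, quartz oscillators give $\tilde c_Q=(-1.8\pm2.2)\times10^{-14}\,{\rm GeV}$ \cite{Lo2016}. The two-sided limits on $c_{TT}$ known to us from free fall and cosmic rays \cite{Tasson2011,Altschul2008,Tables} reach $10^{-14}$ at best. Threshold arguments for cosmic rays reach $10^{-21}$--$10^{-23}$ for differences of limiting speeds of protons and partons \cite{Coleman1999,Gagnon2004}, but they require assumptions about the primary particles.

In this paper we improve on these results by using three effects.

The first is the Fermi motion of a bound neutron, for which $p^2/m^2\sim10^{-2}$. This should be compared with $10^{-8}$ for the Earth's orbital motion and $3\times10^{-21}$ for the vertical motion of a bouncing UCN. Kosteleck\'y and Lane \cite{Lane1999b} introduced this effect, and it has been used for the equatorial components \cite{Bear2000,Peck2012,Stadnik2015}. We apply it to the $^{129}$Xe--$^{131}$Xe experiment of Zhang {\it et al.} \cite{Zhang2023}, which was aligned with the Earth's axis in order to search for a spin-gravity coupling. Peck {\it et al.} \cite{Peck2012} extracted the momentum-independent coefficient $\tilde b_Z$ from an experiment of this type.

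The second is the anisotropy that an isotropic $c_{\mu\nu}$ acquires in a moving laboratory. It has long been used with the rest frame of the microwave background as the preferred frame (see Ref.~\cite{Smiciklas2011}), and Pihan-Le Bars {\it et al.} \cite{Pihan2017} used it at second order in the orbital velocity for the proton. We apply it to the $^{21}$Ne data, through a combination of amplitudes that does not depend on the season of the measurement.

The third is the precession of the Earth's axis, whose relevance to SME tests has been noted before (see the review \cite{Russell2011}). It separates $\tilde c_Q$ from $c_{TT}$ and gives an independent limit on $\tilde d_Z$ and $\tilde g_{DZ}$. All experimental inputs are published numbers.

In section \ref{sec:potential} we bring the non-relativistic potential to a convenient form. In section \ref{sec:earth} we calculate the nuclear energy shifts in the laboratory frame and collect the data. In section \ref{sec:sun} we pass to the Sun-centered frame and derive the limits of Table I. Section \ref{sec:nuclear} examines their dependence on the nuclear model, and section \ref{sec:discussion} their scope.

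\section{Effective non-relativistic potential for Lorentz invariance violation in the neutron sector of the SME}
\label{sec:potential}

We start from the Lagrangian \cite{Colladay}
\begin{eqnarray}\label{eq:3}
{\cal L}&=&\frac i2\,\bar\psi\Big(\gamma_\nu+c_{\mu\nu}\gamma^\mu+d_{\mu\nu}\gamma^5\gamma^\mu+\frac12 g_{\lambda\mu\nu}\sigma^{\lambda\mu}\Big)\!\stackrel{\leftrightarrow}{\partial^\nu}\!\psi-\bar\psi\Big(m+b_\mu\gamma^5\gamma^\mu+\frac12H_{\mu\nu}\sigma^{\mu\nu}\Big)\psi,
\end{eqnarray}
with $c_{\mu\nu}$ symmetric and traceless. The coefficients $a_\mu$, $e_\mu$ and $f_\mu$ do not affect our observables at first order and are omitted. Protons, electrons and photons are taken to be Lorentz invariant.

Kosteleck\'y and Lane \cite{Lane1999a,Lane1999b} derived the non-relativistic potential to first order in the coefficients. Its terms odd in the momentum $\vec p$ have zero expectation value in a nuclear state of definite parity. Up to a constant and to order $p^2/m^2$, the even terms are
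\begin{eqnarray}\label{eq:4}
\Phi&=&-\tilde b_j\sigma_j-\Big(c_{jk}+\frac12c_{00}\delta_{jk}\Big)\frac{p_jp_k}{m}
+\Big\{\Big[md_{0j}+\frac12md_{j0}-\frac12(b_j+mG_j+h_j)\Big]\delta_{k\ell}\nonumber\\
&&+\frac12(b_\ell+mG_\ell)\delta_{jk}-m\,\varepsilon_{j\ell r}(g_{r0k}+g_{rk0})\Big\}\frac{p_jp_k}{m^2}\,\sigma_\ell ,
\end{eqnarray}
where $G_j=\frac12\varepsilon_{jk\ell}g_{k\ell0}$, $h_j=\frac12\varepsilon_{jk\ell}H_{k\ell}$ and $\tilde b_j=b_j-md_{j0}+mG_j-h_j$.

The last term in the braces is twice the one printed in Eq.~(4) of Ref.~\cite{Ivanov2019}. Its normalization can be checked as follows. The tensor $g_{\lambda\mu\nu}$ enters the Dirac operator only through $H_{\lambda\mu}-g_{\lambda\mu\nu}p^\nu$. The $H$-dependent terms of the potential are $\vec h\cdot\vec\sigma-\varepsilon_{jk\ell}H_{\ell0}p_j\sigma_k/m-(\vec h\cdot\vec p\,)(\vec\sigma\cdot\vec p\,)/2m^2$, with $p_j=-p^j$. Making the substitution in them, with $p^0=m+p^2/2m$, reproduces the $g$-dependent terms of Eq.~(\ref{eq:4}).

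We decompose
\begin{eqnarray}\label{eq:5}
g_{r0k}=S_{rk}+\frac12\varepsilon_{rks}K_s+\frac13\delta_{rk}\,g_{s0s},\qquad g_{rk0}=\varepsilon_{rks}G_s,
\end{eqnarray}
where $S_{rk}$ is symmetric and traceless and $K_3=g_{102}-g_{201}$. The trace drops out of Eq.~(\ref{eq:4}). Using $\varepsilon_{j\ell r}\varepsilon_{rks}=\delta_{jk}\delta_{\ell s}-\delta_{js}\delta_{\ell k}$ we get
\begin{eqnarray}\label{eq:6}
\Phi&=&-\tilde{\bm b}\cdot\vec\sigma-\Big(c_{jk}+\frac12c_{00}\delta_{jk}\Big)\frac{p_jp_k}{m}
+\frac{(\tilde{\bm d}\cdot\vec p\,)(\vec\sigma\cdot\vec p\,)}{m^2}\nonumber\\
&&+\frac{(\tilde{\bm g}_D\cdot\vec p\,)(\vec\sigma\cdot\vec p\,)-p^2\,\tilde{\bm g}_D\cdot\vec\sigma}{2m^2}
+\frac{\vec\sigma\cdot(\vec p\times S\vec p\,)}{m},
\end{eqnarray}
with the standard combinations \cite{Lane1999b,Tables}
\begin{eqnarray}\label{eq:7}
\tilde d_j=md_{0j}+\frac12md_{j0}-\frac12h_j,\qquad \tilde g_{Dj}=m(K_j+G_j)-b_j .
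\end{eqnarray}
In the Sun-centered frame we also use
\begin{eqnarray}\label{eq:8}
\tilde c_Q=m(c_{XX}+c_{YY}-2c_{ZZ}),\qquad \tilde g_Q=m(g_{XTX}+g_{YTY}-2g_{ZTZ}).
\end{eqnarray}
If $g_{XTY}=-g_{YTX}$ are the only nonzero coefficients, then $\tilde b_Z=\tilde d_Z=0$ and $\tilde g_{DZ}=m(g_{XTY}-g_{YTX})$.

\section{Parameters of violation of Lorentz invariance in the laboratory frame}
\label{sec:earth}

In this section the nucleus is at rest, and primes denote coefficients in its rest frame. As is customary \cite{Lane1999b}, the perturbation is the sum of $\Phi$ over the neutrons of the nucleus. We need its matrix within the ground-state multiplet of spin $I$.

\subsection{Corrections to the precession frequencies of nuclear spins}

The last term of Eq.~(\ref{eq:6}) does not contribute for any nucleus. It is a rank-2 tensor operator that is odd under time reversal. By the Wigner--Eckart theorem its matrix within the multiplet is a real multiple of $S'_{jk}I_jI_k$, which is even under time reversal. The multiple is therefore zero.

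The other spin-dependent terms are vector operators, so they give an energy $\vec\omega\cdot\vec I$ and a precession $d\vec I/dt=\vec\omega\times\vec I$. We calculate $\vec\omega$ in the Schmidt model, where a single neutron with orbital momentum $l$ carries the whole spin $\vec I=\vec L+\vec\sigma/2$. Within the multiplet a vector operator $\vec V$ equals $\langle\vec I\cdot\vec V\rangle\,\vec I/I(I+1)$. We have $\vec I\cdot\vec\sigma=I(I+1)-l(l+1)+\frac34$. Since $\vec L\cdot\vec p=0$, we also have $(\vec I\cdot\vec p\,)(\vec\sigma\cdot\vec p\,)=p^2/2$. Hence
\begin{eqnarray}\label{eq:9}
\vec\sigma\to s\,\vec I,\qquad \frac{p^2\vec\sigma}{m^2}\to\epsilon s\,\vec I,\qquad \frac{\vec p\,(\vec\sigma\cdot\vec p\,)}{m^2}\to\epsilon t\,\vec I,
\end{eqnarray}
where
\begin{eqnarray}\label{eq:10}
\epsilon=\frac{\langle p^2\rangle}{m^2},\qquad s=\frac{I(I+1)-l(l+1)+\frac34}{I(I+1)},\qquad t=\frac1{2I(I+1)} .
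\end{eqnarray}
This gives $\vec\omega=-s\,\tilde{\bm b}'+\epsilon\,[\,t\,\tilde{\bm d}'+\frac12(t-s)\,\tilde{\bm g}'_D]$. The valence neutron is in an $s_{1/2}$ state in $^3$He and $^{129}$Xe, and in a $d_{3/2}$ state in $^{131}$Xe. Thus
\begin{eqnarray}\label{eq:11}
\vec\omega_{3}=\vec\omega_{129}=-2\,\tilde{\bm b}^{\rm eff},\qquad
\tilde{\bm b}^{\rm eff}=\tilde{\bm b}'-\frac\epsilon3(\tilde{\bm d}'-\tilde{\bm g}'_D),\qquad
\vec\omega_{131}=\frac25\,\tilde{\bm b}'+\frac{2\epsilon}{15}\,(\tilde{\bm d}'+2\,\tilde{\bm g}'_D).
\end{eqnarray}
We use the conventional value $\epsilon=10^{-2}$ \cite{Lane1999b} for all three nuclei. It is a low estimate (see section \ref{sec:nuclear}).

\subsection{Corrections to the quadrupole energies of nuclei}

The $c$ term of Eq.~(\ref{eq:6}) does not split the levels of a nucleus with $I=1/2$. For $I\geq1$ the Wigner--Eckart theorem gives, up to a constant,
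\begin{eqnarray}\label{eq:12}
\delta H=-\frac{M}{m\,I(2I-1)}\,c'_{jk}\Big(I_jI_k-\frac13\delta_{jk}\vec I^{\,2}\Big),\qquad
M=\Big\langle I,I\Big|\sum_{\rm neutrons}(2p_z^2-p_x^2-p_y^2)\Big|I,I\Big\rangle .
\end{eqnarray}
The $^{21}$Ne comagnetometer \cite{Smiciklas2011} responds to $2\,\hat e\cdot c'\cdot\hat z$, where $\hat z$ is vertical and $\hat e$ points north or east.

From now on, capital indices on primed coefficients, on velocities and on measured amplitudes refer to non-rotating axes tied to the equator and equinox of the date of the measurement. Let $\chi$ be the colatitude and $\varphi$ the local sidereal angle, so that $\hat z=(\sin\chi\cos\varphi,\sin\chi\sin\varphi,\cos\chi)$. For the eastward direction $\hat e=(-\sin\varphi,\cos\varphi,0)$ we get
\begin{eqnarray}\label{eq:13}
2\,\hat e\cdot c'\cdot\hat z=\cos\chi\,(A_X\cos\varphi-A_Y\sin\varphi)+\sin\chi\,(A_Z\cos2\varphi-A_-\sin2\varphi),
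\end{eqnarray}
where $A_X=2c'_{YZ}$, $A_Y=2c'_{XZ}$, $A_Z=2c'_{XY}$ and $A_-=c'_{XX}-c'_{YY}$. The northward direction gives the same four amplitudes with other geometric factors.

\subsection{Experimental data}

We convert a result $x\pm\sigma$ into the 95\% C.L. limit $|x|+1.96\,\sigma$. A limit that rests on two such intervals has a confidence level of at least 90\%. We use four measurements.

(a) Smiciklas {\it et al.} \cite{Smiciklas2011} took $^{21}$Ne data for three months at $\chi=49.6^\circ$. Their Table I gives
\begin{eqnarray}\label{eq:14}
(A_X,\,A_Y,\,A_Z,\,A_-)=(4.8\pm4.4,\ -2.8\pm3.4,\ -1.2\pm1.4,\ 1.4\pm1.7)\times10^{-29}.
\end{eqnarray}
The amplitudes multiply orthogonal harmonics, and we treat their errors as independent. About the dates we assume only that this run came after measurement (c), of which it is the successor.

(b) Zhang {\it et al.} \cite{Zhang2023} compared $^{129}$Xe with $^{131}$Xe in a magnetic field directed along and against the Earth's axis. The ratio of the gyromagnetic ratios is $\rho=\gamma_{129}/\gamma_{131}=-3.37337$. The signed precession frequency of isotope $a$ about this axis is $-\gamma_aB-\Omega_\oplus+\omega_{a,Z}$, where $\Omega_\oplus$ is the rotation rate of the Earth. Eliminating $B$, one finds that the apparent rotation rate differs from $\Omega_\oplus$ by $-(\omega_{129,Z}-\rho\,\omega_{131,Z})/(1-\rho)$.

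The measured rate is $11605.7\pm2.5\,({\rm stat})\pm0.6\,({\rm sys})$ nHz and the true rate is $11605.761$ nHz. The difference is $(-0.1\pm2.6)$ nHz. With $h=4.136\times10^{-24}\,{\rm GeV\,s}$ we obtain
\begin{eqnarray}\label{eq:15}
|\omega_{129,Z}-\rho\,\omega_{131,Z}|<4.373\,h\times5.2\,{\rm nHz}=9.4\times10^{-32}\,{\rm GeV}.
\end{eqnarray}

(c) Brown {\it et al.} \cite{Brown2010} took K--$^3$He data from July 2009 to April 2010. Their result $(0.1\pm1.6)\times10^{-33}\,{\rm GeV}$ for the $X$ component gives
\begin{eqnarray}\label{eq:16}
|\tilde b^{\rm eff}_X|<3.3\times10^{-33}\,{\rm GeV}.
\end{eqnarray}

(d) Allmendinger {\it et al.} \cite{Allmendinger2014} made seven day-long $^3$He--$^{129}$Xe runs in March 2012, starting on March 7. In the Schmidt model their 95\% C.L. limit on the equatorial component is
\begin{eqnarray}\label{eq:17}
|\tilde b^{\rm eff}_\perp|<1.3\times10^{-33}\,{\rm GeV}
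\end{eqnarray}
(Eq.~(14) of the arXiv version). The more accurate spin contents that they also quote would weaken it by 25\%.

The amplitudes predicted below vary slowly during the year. We interpret each published amplitude as an average $\langle\cdots\rangle$ over the days of measurement. The weights are non-negative and common to the amplitudes of one experiment, and are otherwise arbitrary.

\section{Parameters of violation of Lorentz invariance in the canonical Sun-centered frame}
\label{sec:sun}

We take the coefficients to be constant in the Sun-centered frame, symmetric about its $Z$ axis and even under space inversion. The coefficients in Eq.~(\ref{eq:1}) are of this kind once $c_{XX}=c_{YY}$, a relation also adopted in Ref.~\cite{Ivanov2019}. We treat the spin-independent and the spin-dependent coefficients separately.

\subsection{Velocity and orientation of the laboratory}

The orbital velocity of the Earth lies in the ecliptic, which is inclined by $\eta=23.44^\circ$. Thus
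\begin{eqnarray}\label{eq:18}
\vec\beta=(\beta_1,\ \beta_2\cos\eta,\ \beta_2\sin\eta),\qquad 9.54\times10^{-9}<\beta^2=\beta_1^2+\beta_2^2<1.03\times10^{-8}.
\end{eqnarray}
The daily rotation adds an eastward velocity $\beta_L=1.55\times10^{-6}\sin\chi$.

The pole of date is displaced from the pole of the year 2000 by two small angles $\theta_X$ and $\theta_Y$. In the axes of date, the unit vector along the $Z$ axis of the Sun-centered frame is $\vec\zeta\simeq(-\theta_X,-\theta_Y,1)$. The standard precession-nutation series \cite{IERS} gives
\begin{eqnarray}\label{eq:19}
|\theta_X-20.04''\,y|<15'',\qquad |\theta_Y|<15'',
\end{eqnarray}
for the dates considered, where $y$ is the number of years since 2000. The margin covers nutation and the choice between the mean and the true pole of 2000. For measurements (a), (c) and (d) we have $y\geq10.3$, $9.5$ and $12.18$, respectively. Therefore
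\begin{eqnarray}\label{eq:20}
\theta_X^{(a)}>9.2\times10^{-4},\qquad \theta_X^{(c)}>8.5\times10^{-4},\qquad \theta_X^{(d)}>1.11\times10^{-3},\qquad |\theta_Y^{(a)}|<0.08\,\theta_X^{(a)} .
\end{eqnarray}

\subsection{Spin-independent coefficients}

Let $U^\mu$ and $\zeta^\mu$ be the unit four-vectors along the $T$ and $Z$ axes of the Sun-centered frame. An axially symmetric, inversion-even $c_{\mu\nu}$ has two parameters and can be written as
\begin{eqnarray}\label{eq:21}
c_{\mu\nu}=C\Big(U_\mu U_\nu-\frac14\eta_{\mu\nu}\Big)+\frac Q6\Big(U_\mu U_\nu-\eta_{\mu\nu}-3\zeta_\mu\zeta_\nu\Big),\qquad C=\frac43c_{TT},\quad Q=\frac{\tilde c_Q}{m},
\end{eqnarray}
with $\eta_{\mu\nu}={\rm diag}(1,-1,-1,-1)$. Its spatial components in the Sun-centered frame are
\begin{eqnarray}\label{eq:22}
c_{XX}=c_{YY}=\frac{c_{TT}}3+\frac Q6,\qquad c_{ZZ}=\frac{c_{TT}}3-\frac Q3 .
\end{eqnarray}
In the rest frame of the Earth the spatial part of $U^\mu$ is $-\vec\beta$, up to higher orders. Multiples of $\delta_{JK}$ do not contribute to Eq.~(\ref{eq:12}). Dropping them and the terms of order $Q\beta^2$ and $C\beta^4$, we get
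\begin{eqnarray}\label{eq:23}
c'_{JK}=C\,\beta_J\beta_K-\frac Q2\,\zeta_J\zeta_K .
\end{eqnarray}
Neglecting also $Q\theta^2$, the four amplitudes are
\begin{eqnarray}\label{eq:24}
A_X&=&C\sin2\eta\,\langle\beta_2^2\rangle+Q\theta_Y+\delta_X,\qquad\quad\ \ A_Y=2C\sin\eta\,\langle\beta_1\beta_2\rangle+Q\theta_X+\delta_Y,\nonumber\\
A_-&=&C\,\langle\beta_1^2-\beta_2^2\cos^2\eta\rangle,\qquad\qquad\qquad A_Z=2C\cos\eta\,\langle\beta_1\beta_2\rangle .
\end{eqnarray}
The corrections $\delta_X$ and $\delta_Y$ come from $\beta_L$. This velocity leaves the northward signal unchanged and adds $2C\beta_L\,\hat z\cdot\vec\beta$ to the eastward signal, which contributes to the first harmonic only. Comparison with Eq.~(\ref{eq:13}) gives
\begin{eqnarray}\label{eq:25}
|\delta_X|,\ |\delta_Y|\leq2|C|\,\beta_L\,\beta\tan\chi<2.9\times10^{-10}\,|C| .
\end{eqnarray}

The separate averages in Eq.~(\ref{eq:24}) depend on the season, and any one of them can vanish. The seasonal dependence cancels in two combinations. With $k=(1+\cos^2\eta)/\sin2\eta=2.523$ we have
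\begin{eqnarray}\label{eq:26}
A_-+kA_X=C\langle\beta^2\rangle+k\,(Q\theta_Y+\delta_X),\qquad A_Y-\tan\eta\,A_Z=Q\theta_X+\delta_Y .
\end{eqnarray}
Thus there is no distribution of the data over the year for which $c_{TT}$ escapes detection. From Eq.~(\ref{eq:14}) the left-hand sides are $(13.5\pm11.2)\times10^{-29}$ and $(-2.3\pm3.5)\times10^{-29}$. Using Eqs.~(\ref{eq:18}) and (\ref{eq:25}) we obtain
\begin{eqnarray}\label{eq:27}
8.8\times10^{-9}\,|C|<3.6\times10^{-28}+k\,|Q\theta_Y|,\qquad |Q\theta_X|<9.2\times10^{-29}+2.9\times10^{-10}\,|C| .
\end{eqnarray}
By Eq.~(\ref{eq:20}), $k|Q\theta_Y|<0.202\,|Q\theta_X|$. Substituting the second inequality into the first gives $|C|<4.34\times10^{-20}$, and then $|Q\theta_X|<1.05\times10^{-28}$. Hence, simultaneously,
\begin{eqnarray}\label{eq:28}
|c_{TT}|<3.3\times10^{-20},\qquad |c_{XX}|,|c_{YY}|,|c_{ZZ}|<1.1\times10^{-20},\qquad |\tilde c_Q|<1.1\times10^{-25}\,{\rm GeV}.
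\end{eqnarray}
The assumption of common weights is not delicate. If the averages of $\beta_2^2/\beta^2$ for the first and second harmonics differed by $\Delta$, the coefficient of $C$ in Eq.~(\ref{eq:26}) would change by the factor $1+1.84\,\Delta$.

\subsection{The coefficients $\tilde d_Z$ and $\tilde g_{DZ}$}

A neutron at rest on the Earth has momentum $m\gamma\vec\beta$ in the Sun-centered frame, where $\gamma=(1-\beta^2)^{-1/2}$. Its precession rate per unit proper time is $\gamma$ times the rate that follows from Eq.~(\ref{eq:6}). For inversion-even coefficients this gives
\begin{eqnarray}\label{eq:29}
\tilde{\bm b}'=\gamma\,\tilde{\bm b}-(\tilde{\bm d}\cdot\vec\beta\,)\vec\beta-\frac12\big[(\tilde{\bm g}_D\cdot\vec\beta\,)\vec\beta-\beta^2\tilde{\bm g}_D\big]-m\,\vec\beta\times S\vec\beta+O(\beta^4).
\end{eqnarray}
The $\beta^2$ terms are those responsible for the limits in Eq.~(\ref{eq:2}). For $\tilde d_Z$ and $\tilde g_{DZ}$ they are negligible next to the terms proportional to $\epsilon$ in Eq.~(\ref{eq:11}), in which we may set $\tilde{\bm d}'=\tilde d_Z\vec\zeta$ and $\tilde{\bm g}'_D=\tilde g_{DZ}\vec\zeta$.

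Measurement (b) probes the component along the Earth's axis directly. Inserting Eq.~(\ref{eq:11}) into Eq.~(\ref{eq:15}) we get
\begin{eqnarray}\label{eq:30}
\big|-0.651\,\tilde b_Z+\epsilon\,(1.116\,\tilde d_Z+0.233\,\tilde g_{DZ})\big|<9.4\times10^{-32}\,{\rm GeV},
\end{eqnarray}
where $0.651=2+\frac25\rho$, $1.116=\frac23-\frac2{15}\rho$ and $0.233=-\frac23-\frac4{15}\rho$. With one coefficient nonzero at a time,
\begin{eqnarray}\label{eq:31}
|\tilde d_Z|<8.5\times10^{-30}\,{\rm GeV},\qquad |\tilde g_{DZ}|<4.1\times10^{-29}\,{\rm GeV},\qquad |g_{XTY}-g_{YTX}|<4.3\times10^{-29}.
\end{eqnarray}

Measurements (c) and (d) probe the equatorial components. Because of the precession of the Earth's axis, for $\tilde b_Z=\tilde g_Q=0$ we have
\begin{eqnarray}\label{eq:32}
\tilde b^{\rm eff}_X=\frac{\epsilon\,\theta_X}3\,(\tilde d_Z-\tilde g_{DZ}).
\end{eqnarray}
Since $\epsilon\theta_X/3>2.8\times10^{-6}$, the $\beta^2$ terms of Eq.~(\ref{eq:29}) are corrections below one percent. Equations (\ref{eq:16}), (\ref{eq:17}) and (\ref{eq:20}) then give
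\begin{eqnarray}\label{eq:33}
|\tilde d_Z-\tilde g_{DZ}|<1.2\times10^{-27}\,{\rm GeV}\quad(\mbox{K--}^3{\rm He}),\qquad
|\tilde d_Z-\tilde g_{DZ}|<3.6\times10^{-28}\,{\rm GeV}\quad(^3{\rm He}\mbox{--}^{129}{\rm Xe}).
\end{eqnarray}

The combinations in Eqs.~(\ref{eq:30}) and (\ref{eq:33}) are linearly independent, so the two coefficients can also be bounded together. Put $\Sigma=1.116\,\tilde d_Z+0.233\,\tilde g_{DZ}$ and $D=\tilde d_Z-\tilde g_{DZ}$. Then $1.349\,\tilde d_Z=\Sigma+0.233\,D$ and $1.349\,\tilde g_{DZ}=\Sigma-1.116\,D$. With $|\Sigma|<9.4\times10^{-30}\,{\rm GeV}$ and $|D|<3.6\times10^{-28}\,{\rm GeV}$ we obtain
\begin{eqnarray}\label{eq:34}
|\tilde d_Z|<7\times10^{-29}\,{\rm GeV},\qquad |\tilde g_{DZ}|<3.1\times10^{-28}\,{\rm GeV},
\end{eqnarray}
which hold even if the two coefficients cancel in one of the experiments.

\subsection{The coefficient $\tilde g_Q$}

By the selection rule of section \ref{sec:earth}, Fermi motion gives no sensitivity to $\tilde g_Q$. The terms linear in $\vec\beta$ vanish by parity. The leading effect is therefore the last term of Eq.~(\ref{eq:29}). For $mS_{JK}=\frac16\tilde g_Q(\delta_{JK}-3\zeta_J\zeta_K)$ it gives
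\begin{eqnarray}\label{eq:35}
\tilde{\bm b}'=\frac{\tilde g_Q}2\,(\vec\beta\cdot\vec\zeta\,)\,\vec\beta\times\vec\zeta,\qquad
\tilde b'_X\simeq\frac{\tilde g_Q}4\,\sin2\eta\;\beta_2^2 .
\end{eqnarray}
The velocity $\beta_L$ adds only a vector that is constant in the laboratory.

Between March 7 and March 31 the Earth's speed exceeds $29.8\,{\rm km/s}$, and its direction satisfies $\beta_2^2>\beta^2\cos^214^\circ$. Hence $|\langle\tilde b'_X\rangle|>1.69\times10^{-9}\,|\tilde g_Q|$, and Eq.~(\ref{eq:17}) gives
\begin{eqnarray}\label{eq:36}
|\tilde g_Q|<7.7\times10^{-25}\,{\rm GeV}.
\end{eqnarray}
This uses the same effect and the same experiment as Eq.~(\ref{eq:2}), evaluated at the dates of the measurement. We do not claim it as an improvement on Refs.~\cite{Basson2025,Lopez2026}.

The results are collected in Table I.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
Combination & UCNs \cite{Ivanov2019} & Best earlier limit & This work\\ \hline
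$|c_{XX}|=|c_{YY}|$ & $6.8\times10^{-4}$ & $\sim10^{-14}$ & $1.1\times10^{-20}$\\ \hline
$|c_{ZZ}|$ & $6.8\times10^{-4}$ & $\sim10^{-14}$ & $1.1\times10^{-20}$\\ \hline
$|c_{TT}|$ & $2.0\times10^{-3}$ & $\sim10^{-14}$ & $3.3\times10^{-20}$\\ \hline
$|\tilde c_Q|$ (GeV) & --- & $\sim10^{-14}$ & $1.1\times10^{-25}$\\ \hline
$|g_{XTY}-g_{YTX}|$ & $3.1\times10^{-3}$ & $\sim10^{-24}$ & $4.3\times10^{-29}$ \ [$1.3\times10^{-27}$]\\ \hline
$|\tilde d_Z|$ (GeV) & $3.6\times10^{-4}$ & $\sim10^{-24}$ & $8.5\times10^{-30}$ \ [$1.2\times10^{-27}$]\\ \hline
$|\tilde g_Q|$ (GeV) & $4.1\times10^{-3}$ & $\sim10^{-24}$ & $7.7\times10^{-25}$\\ \hline
\end{tabular}
\caption{Upper bounds in the neutron sector. The third column gives the orders of magnitude discussed in section \ref{sec:introduction}. In the last column, the first four rows hold jointly (at least 90\% C.L.) for an axially symmetric, inversion-even $c_{\mu\nu}$. The last three rows take one coefficient at a time (95\% C.L.). The values in brackets use the $^3$He nucleus alone.}
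\end{table}

\section{Dependence of the limits on the nuclear model}
\label{sec:nuclear}

The errors used above are experimental. Here we estimate the effect of nuclear structure.

The amplitudes in Eq.~(\ref{eq:14}) were obtained with the single-particle value $M=-\frac45mE_k$ at $E_k=5\,{\rm MeV}$, that is, $|M|=4\,m\,{\rm MeV}$ \cite{Smiciklas2011}. Shell-model and mean-field calculations for $^{21}$Ne give $M=5(2)\,m\,{\rm MeV}$ for the neutrons \cite{BABrown2017}. The sign is opposite, which does not affect our two-sided limits, and the magnitude is nearly the same. The limits in Eq.~(\ref{eq:28}) scale as $1/|M|$. At the lower end of the quoted range they would be weaker by a factor $4/3$.

The limits on $\tilde d_Z$ and $\tilde g_{DZ}$ scale as $1/\epsilon$. The valence orbitals of both xenon isotopes belong to the oscillator shell $N=4$. With $\hbar\omega_0=41A^{-1/3}\,{\rm MeV}\simeq8.1\,{\rm MeV}$, the oscillator model gives $\epsilon=(N+\frac32)\hbar\omega_0/m\simeq0.047$. This is almost five times the value that we have used.

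Suppose that configuration mixing multiplies the single-particle matrix elements of $^{129}$Xe and $^{131}$Xe by positive factors $q_1$ and $q_2$. The momentum-dependent part of Eq.~(\ref{eq:30}) then becomes
\begin{eqnarray}\label{eq:37}
\epsilon\,\big[(0.667\,q_1+0.450\,q_2)\,\tilde d_Z+(-0.667\,q_1+0.900\,q_2)\,\tilde g_{DZ}\big].
\end{eqnarray}
The two isotopes add in the coefficient of $\tilde d_Z$, because $t>0$ for every orbital and $\rho<0$. The limit on $\tilde d_Z$ is therefore stable. They subtract in the coefficient of $\tilde g_{DZ}$, which would vanish for $q_2/q_1=0.74$. The xenon limit on $\tilde g_{DZ}$ thus depends on the Schmidt model more strongly.

The K--$^3$He limit in Eq.~(\ref{eq:33}) is free of this cancellation. It involves a single nucleus, whose neutron is predominantly in an $S$ state, and the neutron polarization $0.87$ is already included in Eq.~(\ref{eq:16}). The value of $\epsilon$ can be bounded from below. In the rest frame of $^3$He the neutron momentum is conjugate to the vector $\vec r$ from the center of the proton pair to the neutron, so $\langle p^2\rangle\langle r^2\rangle\geq9/4$. The neutron's rms distance from the center of mass is less than $2\,{\rm fm}$, and hence $\langle r^2\rangle<(3\,{\rm fm})^2$. This gives $\epsilon>1.1\times10^{-2}$. The bracketed limits in Table I therefore do not rely on the structure of xenon, and they are still about three orders of magnitude below Eq.~(\ref{eq:2}).

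\section{Discussion}
\label{sec:discussion}

We have bounded all the coefficients considered in Ref.~\cite{Ivanov2019} by using published comagnetometer data. The limits on the diagonal components of $c_{\mu\nu}$ are about 17 orders of magnitude below Eq.~(\ref{eq:1}), and more than five orders below the earlier two-sided limits known to us. The limit on $\tilde c_Q$ improves on the quartz-oscillator result by eleven orders. The limits on $\tilde d_Z$ and $g_{XTY}-g_{YTX}$ are about five and four orders below those from higher-order boosts. For $\tilde g_Q$ we have not gone beyond the existing order of magnitude, and the selection rule of section \ref{sec:earth} shows why Fermi motion cannot help there.

The limits have the usual restricted meaning. Coefficients outside the set under consideration are taken to vanish, and suitably tuned values of them could cancel the signals. For example, $\tilde b_Z$ could cancel $\tilde d_Z$ in Eq.~(\ref{eq:30}), and $c_{YZ}$ together with $c_{XX}-c_{YY}$ could mask $c_{TT}$. The limit on $\tilde c_Q$ and the limits in Eq.~(\ref{eq:33}) refer to the canonical $Z$ axis of the year 2000. They would not apply to a background aligned with the pole on the date of the measurement. The limit on an isotropic $c_{\mu\nu}$ and Eq.~(\ref{eq:31}) do not rely on the precession of the Earth's axis. A day-by-day fit of Eq.~(\ref{eq:24}) to the $^{21}$Ne data could separate $c_{TT}$ from constant anisotropies, since only the former produces a semiannual variation.

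Bouncing UCNs have the advantage that no nuclear matrix elements are needed. However, the ultimate qBounce sensitivity of $10^{-21}\,{\rm eV}$ envisaged in Ref.~\cite{Ivanov2019} would lower the numbers in Eq.~(\ref{eq:1}) by a factor $2\times10^6$, to $10^{-10}$--$10^{-9}$. This is at least ten orders of magnitude above the limits in Table I. Within the assumptions made here, these coefficients cannot produce an observable shift in gravity resonance spectroscopy.

\end{document}
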